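# Covering Many Points with a Small Box, Faster

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a set of $n$ points in the plane. For integer coordinates on a word RAM, we find a smallest-area axis-parallel rectangle covering $k$ points of $P$ in $O(n\log n+nk\sqrt{\log k}\,\log(2n/k))$ time. This saves a factor $\sqrt{\log k}$ over the algorithm of Chan and Har-Peled. For real coordinates we obtain polynomial savings on two related problems. The optimal areas for all $k'\le k$ can be computed in $O(n\log n+nk^{1.9985}\log(2n/k))$ time, and a smallest-perimeter rectangle covering $k$ points can be found in $O(n\log n+nk^{1-\eta})$ time for a constant $\eta>0$. Finally, we give a $(1-\varepsilon)$-approximation for covering the most points with a rectangle of given area. For fixed $\varepsilon$ it takes $O(n\log n)$ time, which is optimal. All our algorithms are deterministic.

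**Keywords:** geometric optimization, covering, axis-parallel rectangle, $(\min,+)$-convolution, word RAM.

## 1 Introduction

We study how many points of a planar set $P$ fit into a small *box*, that is, a small axis-parallel rectangle. The question can be asked in two ways.

- For an integer $k\ge2$, compute $\mathrm{area}^*(P,k)$, the least area of a box containing at least $k$ points of $P$.
- For a real $\alpha>0$, compute $\kappa^*(P,\alpha)$, the largest number of points of $P$ in a box of area at most $\alpha$.

We also consider the first question with perimeter in place of area.

De Berg, Cabello, Cheong, Eppstein and Knauer [5] computed $\mathrm{area}^*(P,k)$ in $O(nk^2\log n+n\log^2n)$ time. They also gave a randomized $(1-\varepsilon)$-approximation for $\kappa^*(P,\alpha)$ with running time $O((n/\varepsilon^4)\log^3n\log(1/\varepsilon))$. They asked whether the approximation can be derandomized, and whether the values $\mathrm{area}^*(P,k')$ for all $k'\le k$ can be found faster together than one by one.

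Kaplan, Roy and Sharir [17] solved the area and perimeter problems in $O(n^{5/2}\log^2n)$ time. Chan and Har-Peled [7] reduced this to $O(n^2\log n)$. They derived the bounds $O(n\log n+nk\log k\log(2n/k))$ for area and $O(n\log n+nk\log k)$ for perimeter, which to our knowledge are the best known. Plugging their algorithm into the sampling scheme of [5] lowers the cost of the approximation to roughly $(n/\varepsilon^2)\log^2 n$, still with randomization.

Chan and Har-Peled also reduced $(\min,+)$-convolution to both problems, which suggested that quadratic time is necessary. Alman and Vassilevska Williams [3] have since shown that this convolution can be computed in truly subquadratic time, and deterministic algorithms for real inputs followed [8, 13]. This removes the lower bound but does not by itself give a faster algorithm. The reduction in [7] *to* convolution applies only to boxes whose bottom edge lies on a given line.

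**Our results.**

(a) For integer coordinates on a word RAM, we compute $\mathrm{area}^*(P,k)$ and an optimal box in $O(n\log n+nk\sqrt{\log k}\,\log(2n/k))$ time (Theorem 4). For $k=\Theta(n)$ this is $O(n^2\sqrt{\log n})$. We cut the tables of Chan and Har-Peled into small tiles, and carry each tile through many levels of their recursion in packed form.

(b) We compute $\mathrm{area}^*(P,k')$ for all $k'\le k$ in $O(n\log n+nk^{1.9985}\log(2n/k))$ time (Theorem 6). Answering all queries is thus faster than answering one in [5], and polynomially faster than $k$ runs of [7].

(c) We find a smallest-perimeter box covering $k$ points in $O(n\log n+nk^{1-\eta})$ time, for a constant $\eta>0$ (Theorem 11). This is the first truly subquadratic bound for the problem. An exchange argument shows that nearly optimal boxes are so constrained that convolutions can discard almost all candidate corners.

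(d) We give a deterministic $(1-\varepsilon)$-approximation for $\kappa^*(P,\alpha)$ that takes $O(\varepsilon^{-3/2}\log(1/\varepsilon)\,n\log n)$ time (Theorem 14). The dependence on $n$ is optimal.

Results (b) and (d) answer the two questions above. The statement one would most like, a bound as in (c) for area and a single $k$, is not proved here. For that problem our saving is only logarithmic, and it needs integer coordinates.

**Notation and conventions.** As in [5], we assume that no two points share an $x$- or $y$-coordinate. Theorem 4 uses a word RAM in which each coordinate fits in a word. Everything else uses the real RAM. The notation $\tilde O$ hides polylogarithmic factors. Points in a box are counted or reported with range trees.

The $(\min,+)$-*convolution* of sequences $(a_i)$ and $(b_j)$ has entries $\min_{i+j=t}(a_i+b_j)$. Let $\delta\in(0,1)$ be a constant such that the convolution of two real sequences of length at most $g$, with a minimizing index for each entry, can be computed deterministically in $O(g^{2-\delta})$ time using only additions, subtractions and comparisons of reals.

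We may take $\delta=0.003$. Indeed, the $(\min,+)$-product of two real $N\times N$ matrices can be computed in this model in $O(N^{2.9931})$ time [13, Theorem 1.1], and a convolution reduces to $O(\sqrt g)$ such products with $N=O(\sqrt g)$ [6]. Adding $i$ times an infinitesimal to $a_i$ reveals the minimizing indices.

## 2 Minimizing area for a given number of points

### 2.1 Reduction to small instances

We use the shallow cuttings of Jørgensen and Larsen [16], in the form stated in [7]. Given an integer $K$ and $n$ points above a horizontal line, sorted by $x$-coordinate, one can compute in $O(n)$ time at most $2\lceil n/K\rceil$ subsets, each of size at most $6K$. Any box that has its bottom edge on the line and contains fewer than $K$ points has all its points in one subset.

The next lemma and corollary are due to Chan and Har-Peled. We repeat the argument because we need one family of subsets to serve all $k\le K$.

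**Lemma 1.** *Given $P$ sorted by $x$-coordinate, a horizontal line $\ell$ avoiding $P$, and $K\ge2$, we can compute in $O(n)$ time $O(\lceil n/K\rceil)$ subsets of $P$, each of size $O(K)$, with the following property. If $2\le k\le K$ and $R$ has least area among the boxes that meet $\ell$ and contain at least $k$ points, then $R\cap P$ lies in one subset.*

*Proof.* Reflect the points below $\ell$ to the upper side and compute a shallow cutting with parameter $2K+1$. Let $h$ be the larger distance from $\ell$ to a horizontal edge of $R$. Consider the two boxes of height $h$ that have an edge on $\ell$ and the same $x$-range as $R$. Together they cover $R$, and neither has larger area than $R$. Each contains at most $k$ points, since otherwise we could narrow it and contradict the choice of $R$. So the upper box contains at most $2K$ points after the reflection, and they lie in one subset. ∎

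**Corollary 2.** *For $2\le K\le n$ we can compute in $O(n\log n)$ time $O((n/K)\log(2n/K))$ subsets of $P$, each of size $O(K)$, such that for every $2\le k\le K$ the points of any box attaining $\mathrm{area}^*(P,k)$ lie in one subset.*

*Proof.* Halve $P$ by a horizontal line, apply Lemma 1, and recurse on both halves. A set of at most $K$ points is output as it is. An optimal box is handled by the first line that meets it, or else by a leaf. ∎

Presorting $P$ gives all subsets sorted by both coordinates within the same time bounds.

Now let $Q$ be a set of $m=O(k)$ points. Draw a vertical line after every $k-1$ points, and likewise horizontal lines. These lines meet in $O(1)$ vertices, and every box with $k$ points has one of them in its interior. So it suffices to consider *anchored* boxes, which contain the origin, where no point lies on an axis.

Number the points right of the origin $1,2,\dots$ by distance from the $y$-axis, and give the axis itself index $0$. Do the same to the left, above and below. An anchored box is then described by four indices.

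### 2.2 A single value of $k$

We first restate the recursion of Chan and Har-Peled [7] in the form we need.

Let $\sigma(a,b)$ consist of the first $a$ points above the origin and the first $b$ points below it, taking all points on a side that has fewer. An *interval* $X$ is a pair of points of $Q$, one left and one right of the origin. We identify it with the closed vertical slab between them. The *key* of $X$ is its rank when all intervals are sorted by width.

For each $(a,b)$ we seek the interval of least key that has both endpoints in $\sigma(a,b)$ and contains exactly $k$ points of $\sigma(a,b)$. This gives $O(m^2)$ boxes. If an optimal box has the origin in its interior, then one of them is optimal.

Let $a$ and $b$ range over $\{0,\dots,M-1\}$, where $M$ is the least power of two above $m$. Build a quadtree on the pairs $(a,b)$. For a node $\nu=A\times B$, put $q_\nu=|A|=|B|$ and $Q_\nu=\sigma(\max A,\max B)$. The points of $Q_\nu\setminus\sigma(\min A,\min B)$ are *free* at $\nu$, and there are at most $2q_\nu-2$ of them. If $\mu$ is a descendant of $\nu$, then the free points of $\mu$ and all points of $Q_\nu\setminus Q_\mu$ are free at $\nu$.

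Put $d_\nu(X)=|X\cap Q_\nu|$. Call $X$ *alive* at $\nu$ if its endpoints belong to $Q_\nu$ and
$$k\le d_\nu(X)\le k+2q_\nu-2 .$$
An interval that is alive at a child $\mu$ is alive at $\nu$, because $|Q_\nu\setminus Q_\mu|\le q_\nu$.

A *partition* for $\nu$ divides the points on each side of the $y$-axis into *classes* of points consecutive in $x$-order, so that every free point forms its own class. The coarsest partition has at most $4q_\nu$ classes. The *type* of an alive interval consists of the classes of its two endpoints and the value $d_\nu(X)$. The *table* of $\nu$ stores the interval of least key of each type. At the leaves, the tables give the intervals we seek.

Alive intervals with the same value of $d_\nu$ are not nested, so their left endpoints and their right endpoints appear in the same order. Hence a partition with $O(q_\nu)$ classes gives $O(q_\nu)$ types for each value, and $O(q_\nu^2)$ types in all.

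Suppose that the partition for a descendant $\mu$ coarsens the one for $\nu$. Then the type of an interval at $\nu$ determines whether it is alive at $\mu$, and its type there. So the table of a child is obtained by relabeling entries and keeping the least key of each type. With radix sort this takes $O(q_\nu^2)$ time, which is $O(m^2)$ per level.

We now perform $\Theta(\sqrt{\log m})$ levels for the price of one. Put $s=2^{\lceil\sqrt{\log m}\rceil}$, $S=s^2$ and $b=\log S$.

As in Chan and Pătraşcu [9], we store lists of $O(b)$-bit records packed into words. Consider a fixed procedure with $O(b)$ bits of memory that makes one pass over $O(1)$ such lists, of total length $z$, and writes $O(1)$ records per step. It can be run in $O(1+zb/\log m)$ time. To do so, tabulate its behavior for every memory content and every choice of the next $c\log m$ bits of each list, for a small constant $c$. The tables are built once, in $O(m)$ time. Merging two sorted lists is an example of such a pass.

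**Lemma 3.** *Let $q=q_\nu\ge S$. Given the table of $\nu$, sorted by key, we can compute in $O(q^2)$ time the tables of all $s^2$ descendants $\mu$ with $q_\mu=q/s$. The input and output tables refer to the coarsest partitions.*

*Proof.* **Tiles.** On each side, group the classes of $\nu$ into *strips* of $S$ consecutive classes, numbered from the origin. Group the values of $d_\nu$ into *windows* of $S$ consecutive values. A *tile* consists of the entries with a given left strip, right strip and window. It has at most $S^3$ entries, so we can replace their keys by local ranks of $O(b)$ bits.

There are $O(q^2/S^2)$ nonempty tiles. To see this, note that every strip but the outermost contains at least $S/2$ free points. If both strip numbers of one entry exceed those of another by at least two, then their values of $d_\nu$ differ by at least $S$. So for each window and each difference between the left and right strip numbers, at most two tiles are nonempty.

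**Partitions.** For a descendant $\mu$ with parent $\pi$ and $q_\mu\ge q/s$, we keep three kinds of class boundaries:

- the boundaries between strips;
- the boundaries next to free points of $\mu$;
- every fourth boundary of $\pi$ on each side, as in fractional cascading [10].

The number $z_\mu$ of boundaries satisfies $z_\mu\le4q/S+4q_\mu+z_\pi/4$. By induction, $z_\mu\le16q_\mu$. Each class of $\mu$ lies in one strip and is a union of at most four classes of $\pi$.

**Sizes.** For a tile $\tau$, let $T(\mu,\tau)$ hold, for each type at $\mu$, the entry of $\tau$ of least key that is alive at $\mu$ with that type. The table of $\mu$ is obtained by combining these over all tiles. We store $T(\mu,\tau)$ as one packed list for each left class, sorted by right class and then by $d_\mu$.

The difference $d_\nu(X)-d_\mu(X)$ counts the points of $Q_\nu\setminus Q_\mu$ in $X$, and each such point is a class of $\nu$. So over all intervals with endpoints in two given strips, this difference varies by at most $2S$. This has three consequences.

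1. A record needs only $O(b)$ bits. It holds the position of the right class in its strip, the offset of $d_\mu$ from a base that depends on $(\mu,\tau)$, and the local rank.
2. Each type at $\mu$ occurs in at most three tiles. Hence the lists of $\mu$ have total length $O(q_\mu^2)$.
3. For a list, let $f\le S$ be the number of classes of $\mu$ in its right strip. The sum of $f$ over all nonempty lists of $\mu$ is $O(q_\mu^2)$.

For the third claim, fix a left class and a right strip. The values of $d_\mu$ on the alive intervals with endpoints there are $D$ consecutive integers, for some $D$. These intervals therefore meet at most $D/S+4$ windows, and contribute at most $D+4f$ to the sum. Over all choices of class and strip, the terms $D$ add up to at most the number of types. The terms $f$ add up to at most the square of the number of classes.

**One step.** We derive $T(\mu,\tau)$ from $T(\pi,\tau)$. Call the points of $Q_\pi\setminus Q_\mu$ *lost*. In $O(S)$ time, prepare a packed description of the right strip. For each class of $\pi$ in it, record whether it is a lost point, its class at $\mu$, and the number of lost points before it in the strip.

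Discard the lists whose left class is a lost point. Scan every other nonempty list together with the description. The scan relabels the records, drops those that are not alive at $\mu$, and distributes the rest into four lists by the position of the old right class modulo four. The contribution of the left class and the bounds on $d_\mu$ are constants of the scan. Relative to the bases, and clipped to the range of the offsets, they take $O(b)$ bits.

Each of the four lists is sorted, because distinct old classes with the same residue belong to distinct new classes. For each left class of $\mu$, we merge the at most sixteen resulting lists, keeping the least rank of each type.

**Running time.** By claims 2 and 3, the scans and merges on one level take $O(q^2b/\log m)$ time, apart from an overhead of $O(S)$ per pair $(\mu,\tau)$. Over $\log s$ levels this is $O(q^2)$. The overhead totals $O(s^2\cdot S\cdot q^2/S^2)=O(q^2)$. The class maps and prefix counts take $O(q)$ time per descendant, which is $O(s^2q)=O(q^2)$ in all.

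On the last level we unpack the lists, restore the keys, and pass to the coarsest partitions by radix sort. This takes $O(q^2/s^2)$ time per descendant. ∎

**Theorem 4.** *Given $n$ points with integer coordinates and an integer $k$, a minimum-area box containing at least $k$ of the points can be found on a word RAM in $O(n\log n+nk\sqrt{\log k}\,\log(2n/k))$ time.*

*Proof.* By Corollary 2, it suffices to solve an anchored instance of size $m$ in $O(m^2\sqrt{\log m})$ time. We compute the keys in $O(m^2\log\log m)$ time by integer sorting [15], and the table of the root in $O(m^2)$ time.

While $q_\nu\ge S$, we bucket-sort all tables of the current level by key and apply Lemma 3. There are $O(\sqrt{\log m})$ such rounds, each taking $O(m^2)$ time. The remaining $O(\log S)=O(\sqrt{\log m})$ levels are processed one at a time. Finally, we compare the areas of the boxes at the leaves. ∎

Integrality is used only to sort the widths. For real coordinates, that step is the classical problem of sorting $X+Y$.

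### 2.3 All values up to $k$

**Lemma 5.** *For a set $Q$ of $m$ points, all values $\mathrm{area}^*(Q,k')$ and corresponding boxes can be computed in $O(m^{3-\delta/2})$ time.*

*Proof.* Put $g=\lceil\sqrt m\rceil$ and divide $Q$ into rows of at most $g$ points consecutive in $y$-order. An optimal box has a point on each side. Boxes whose top and bottom points lie in the same row are enumerated in $O(g^5)$ total time.

Fix two distinct rows $A$ and $B$ for the top and bottom. Divide $Q$ into $O(g)$ columns of at most $g$ points consecutive in $x$-order, so that each point of $A\cup B$ forms its own column. Fix columns $I$ and $J$ for the left and right sides. They are distinct, since otherwise the box would contain only its top point.

With these choices, the number of points in the box is a constant plus four terms, each depending on one side only.

- The term for the left side counts the points of $I$ that lie strictly between the two rows and not beyond that side.
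- The term for the top counts the points of $A$ that lie in the columns from $I$ to $J$ and not above the top. All of them are in the $x$-range of the box, because they form their own columns.

The other two terms are symmetric. For each side and each value of its term, keep the innermost position.

One convolution gives the least width $w(t)$ for each sum $t$ of the left and right terms. Another gives the least height $h(t')$ for the top and bottom terms. These numbers are positive. So we can minimize $w(t)h(t')$ for every value of $t+t'$ by running the convolution algorithm on their logarithms. The logarithms stay implicit, as additions and subtractions become multiplications and divisions.

There are $O(g^4)$ choices of $(A,B,I,J)$, and each takes $O(g^{2-\delta})$ time. ∎

Corollary 2 now gives the following.

**Theorem 6.** *Given $P$ and $k$, the values $\mathrm{area}^*(P,k')$ and optimal boxes for all $k'\le k$ can be computed in $O(n\log n+nk^{2-\delta/2}\log(2n/k))$ total time.*

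## 3 Minimizing perimeter for a given number of points

The perimeter problem reduces in $O(n\log n)$ time to $O(n/k)$ instances of size $O(k)$ [11, 12]. We therefore consider an anchored instance $Q$ with $m$ points. In this section, *optimal* means of least perimeter among the anchored boxes with at least $k$ points.

A box is given by its upper right corner $u=(u_x,u_y)$ and its lower left corner $v=(-v_x,-v_y)$. Its half-perimeter is $\|u\|+\|v\|$, where $\|\cdot\|$ is the $L_1$-norm. Let $c(u,v)$ be the number of points it contains.

There are $O(m^2)$ possible corners. We show that a given set of corners can be searched in near-linear time, and then that a truly subquadratic set of corners suffices.

### 3.1 Searching among given corners

Suppose that $u_x\le u'_x$, $u_y\ge u'_y$, $v_x\le v'_x$ and $v_y\ge v'_y$. Counting each quadrant separately gives
$$c(u',v)+c(u,v')=c(u,v)+c(u',v')+|Q\cap Z|+|Q\cap Z'|, \tag{1}$$
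where $Z=(u_x,u'_x]\times[-v_y,-v'_y)$ and $Z'=[-v'_x,-v_x)\times(u'_y,u_y]$. The analogous Monge property of area is familiar from the largest empty rectangle problem [2].

**Lemma 7.** *Let $\mathcal A$ and $\mathcal B$ be sets of upper right and lower left corners, of total size $z$. Each of the following takes $\tilde O(z)$ time.*

*(i) Find a pair in $\mathcal A\times\mathcal B$ that maximizes $c(u,v)$.*

*(ii) Given $\beta$, write the set of pairs with $\|u\|+\|v\|<\beta$, or with $\|u\|+\|v\|\le\beta$, as a union of products $\mathcal A_i\times\mathcal B_i$ with $\sum_i(|\mathcal A_i|+|\mathcal B_i|)=\tilde O(z)$.*

*(iii) Find a pair that minimizes $\|u\|+\|v\|$ subject to $c(u,v)\ge k$, if one exists.*

*Proof.* (i) In each set, discard every corner for which another one is at least as far out in both coordinates. Sort what remains of $\mathcal A$ by $u_x$, and what remains of $\mathcal B$ by $v_y$. By (1), the matrix of values $c(u,v)$ is inverse Monge. Its maximum can therefore be found with $O(z)$ evaluations [1].

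(ii) Sort $\mathcal B$ by norm and build a balanced tree on it. The partners of each $u$ form a prefix, which is a union of $O(\log z)$ subtrees. Form one product for each subtree.

(iii) Parts (i) and (ii) decide whether the minimum is at most $\beta$. Perform a binary search over the ranks of the sums $\|u\|+\|v\|$. A sum of given rank can be selected in $\tilde O(z)$ time [14]. ∎

### 3.2 Grouping the corners

Let $E$ be a parameter. Divide the indices in each of the four directions into runs $\{0,\dots,E-1\}$, $\{E,\dots,2E-1\}$, and so on. The runs to the left and right are *columns*, and those above and below are *rows*. Every point lies in one column and one row.

A *block* is the set of corners with a given column and row. Its *base* is its innermost corner. A block is *occupied* if some point of $Q$ lies in both its column and its row. For an upper right block $U$ and a lower left block $V$, expressions such as $U_x$, $\|U\|$ and $c(U,V)$ refer to the bases.

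Using Lemma 7(iii), we compute in $\tilde O(m^2/E^2)$ time
$$\beta=\min\{\|U\|+\|V\| : c(U,V)\ge k\},$$
where $\beta=\infty$ if there is no such pair. Call $(U,V)$ *cheap* if $\|U\|+\|V\|<\beta$. A cheap pair has $c(U,V)<k$. Call it *critical* if in addition $c(U,V)\ge k-4E$.

Moving both corners of a box to their bases loses fewer than $4E$ points. So either $\beta$ is the optimal half-perimeter, or every optimal box has its corners in a critical pair.

A *group* is a pair $(\mathcal U,\mathcal V)$ of nonempty sets of blocks such that all pairs in $\mathcal U\times\mathcal V$ are cheap. Its *size* is $|\mathcal U|+|\mathcal V|$.

**Lemma 8.** *Let $(U,V)$ and $(U',V')$ be critical pairs of one group, with $U_x\le U'_x$ and $V_y\ge V'_y$. Then $Z=(U_x,U'_x]\times[-V_y,-V'_y)$ contains fewer than $8E$ points.*

*Proof.* The pairs $(U',V)$ and $(U,V')$ are cheap, so each of their boxes has fewer than $k$ points. The box of $(U',V)$ contains $Z$, and both critical boxes are disjoint from $Z$.

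If $U_y\le U'_y$, then the box of $(U',V)$ also contains that of $(U,V)$. If $V'_x\le V_x$, then it contains that of $(U',V')$. In either case $|Q\cap Z|<4E$. Otherwise (1) applies and gives $|Q\cap Z|<2k-2(k-4E)=8E$. ∎

The *span* of a set of columns or rows on one side is the range from the innermost to the outermost, inclusive. A point is *loose* for a group $(\mathcal U,\mathcal V)$ in either of two cases:

- it lies in the lower right quadrant, in the span of the columns of $\mathcal U$ and the span of the rows of $\mathcal V$;
- it lies in the upper left quadrant, in the span of the columns of $\mathcal V$ and the span of the rows of $\mathcal U$.

**Lemma 9.** *In $\tilde O(m^2/E^2)$ time we can compute groups of total size $\tilde O(m^2/E^2)$, each with at most $20E$ loose points, that together contain all critical pairs.*

*Proof.* Lemma 7(ii) gives groups of total size $\tilde O(m^2/E^2)$ that contain all cheap pairs. We refine each such group $(\mathcal U,\mathcal V)$, of size $L$, as follows.

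Sort $\mathcal U$ by $U_x$ and $\mathcal V$ by $V_y$. Repeated halving divides each list into $2^j$ parts at level $j$. A *cell* is a pair of parts at the same level. Its *weight* is the number of points in
$$(\min U_x,\max U_x]\times[-\max V_y,-\min V_y),$$
with extrema taken over the cell. Starting at level $0$, we treat a cell in one of three ways:

- discard it if it has no critical pair, which we test by Lemma 7(i);
- otherwise, output it if its weight is less than $8E$;
- otherwise, split it into its four subcells and recurse.

At any level, at most two cells on each antidiagonal are split. Suppose three were, with increasing parts of $\mathcal U$ and decreasing parts of $\mathcal V$. Take a critical pair from the first cell and one from the third. Their set $Z$ in Lemma 8 contains the region that defines the weight of the middle cell. That weight is thus less than $8E$, a contradiction.

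Hence $O(2^j)$ cells are split at level $j$. A split cell has positive weight, so both its parts have at least two blocks. This implies $2^j<\min(|\mathcal U|,|\mathcal V|)$, so the cell has size $O(L/2^j)$. The cells on each level therefore have total size $O(L)$, and there are $O(\log L)$ levels.

An output cell has at most $10E$ loose points in the lower right quadrant. Indeed, passing from the bases to the full spans adds at most $E$ points in each coordinate. We refine every output cell once more with the roles of $x$ and $y$ exchanged, which gives the same bound in the upper left quadrant. ∎

### 3.3 A subquadratic algorithm

Let $\mathcal O$ be the set of all corners in occupied blocks, so $|\mathcal O|\le mE^2$.

**Lemma 10.** *Let $(\mathcal U,\mathcal V)$ be a group of size $L$ with $M=O(E)$ loose points, and let $g$ divide $E$. In $\tilde O(LE^2/g^\delta+gEM)$ time we can compute a set $\mathcal C$ of corners with the following property. If an optimal box has its corners in blocks of the group, then some optimal box has both corners in $\mathcal C\cup\mathcal O$.*

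*Proof.* We treat the upper right corner $u$. We either show that $u\in\mathcal C\cup\mathcal O$, or replace $u$ by a corner of $\mathcal C$ in the same block while keeping the box optimal. The symmetric argument can then be applied to the lower left corner $v$.

If the block of $u$ is occupied, there is nothing to do. Divide the columns and rows into *subcolumns* and *subrows* of $g$ indices. Call a subcolumn or subrow *dirty* if it contains a loose point.

**Clean subblocks.** Consider a subblock of an unoccupied block of $\mathcal U$ whose subcolumn and subrow are not dirty. Let $u$ range over this subblock and $v$ over the blocks of $\mathcal V$.

Take a point in the subcolumn. If it is above the origin, then it is not in the subrow, since the block is unoccupied. If it is below the origin, then it is outside the span of the rows of $\mathcal V$, since it is not loose. In both cases, whether it lies in the $y$-range of the box does not depend on $u$ or $v$. The symmetric statement holds for the points in the subrow. Therefore
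$$c(u,v)=c(u_0,v)+f_1(u_x)+f_2(u_y),$$
where $u_0$ is the innermost corner of the subblock. The functions $f_1$ and $f_2$ do not depend on $v$, start at zero, and increase in unit steps.

Convolve the sequence of least $u_x$ for each value of $f_1$ with the sequence of least $u_y$ for each value of $f_2$. This gives a corner of least norm for each value of $f_1+f_2$, and we add these at most $2g$ corners to $\mathcal C$. Any $u$ in the subblock can be replaced by one of them without changing $c(u,v)$ or increasing $\|u\|$. The total time is $O(L(E/g)^2g^{2-\delta})$.

**Dirty subcolumns.** Consider a column $I$ of $\mathcal U$ that contains a dirty subcolumn. Let $U_I$ be the highest block of $\mathcal U$ in $I$. Let $W$ be the region above the $x$-axis that extends

- upward to the end of the row of $U_I$,
- rightward to the end of $I$,
- leftward to the end of the outermost column of $\mathcal V$.

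Let $Y_I$ consist of $0$ and the $y$-coordinates of the $M+6E$ highest points in $W$, or of all of them if there are fewer.

We claim that if an optimal box has its corners in $U\in\mathcal U$ and $V\in\mathcal V$, with $U$ in column $I$, then $u_y\in Y_I$. If $u_y>0$, optimality implies that the top edge passes through a point of the box, and this point lies in $W$. So if $u_y\notin Y_I$, then $W$ has $M+6E$ points above the box.

Among these points, discard the ones in $I$, the ones in the row of $U_I$, and the loose ones. At least $4E$ remain. A remaining point left of the origin lies in the span of the rows of $\mathcal U$. As it is not loose, it is nearer to the $y$-axis than every column of $\mathcal V$. Hence all remaining points lie in the box of $(U_I,V)$. None lies in the box of $(U,V)$, which is contained in that of $(U_I,V)$. Thus
$$c(U_I,V)\ge c(U,V)+4E\ge k,$$
although $(U_I,V)$ is cheap. This proves the claim.

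For each dirty subcolumn of $I$, we add to $\mathcal C$ all corners in that subcolumn with $u_y\in Y_I$. There are at most $M$ dirty subcolumns in all, so this takes $\tilde O(M\cdot g\cdot E)$ time. Dirty subrows are handled symmetrically. ∎

Lemma 10 saves time only on large groups. For small groups we will use the other two corners of the box.

**Theorem 11.** *Given $n$ points and an integer $k$, a minimum-perimeter box containing at least $k$ of the points can be found in $O(n\log n+nk^{1-\eta})$ time, where $\eta=\delta^2/12$.*

*Proof.* It suffices to solve an anchored instance in $O(m^{2-\eta})$ time. Choose powers of two $E=\Theta(m^{1/4})$ and $g=\Theta(E^{\delta/(1+2\delta)})$ with $g\le E$, and put $L_0=g^{1+\delta}$. Compute $\beta$ and the groups of Lemma 9.

There are $\tilde O(m^2/(E^2L_0))$ groups of size at least $L_0$. Applying Lemma 10 to them takes
$$\tilde O(m^2/g^\delta+m^2g/L_0)=\tilde O(m^2/g^\delta)$$
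time. The smaller groups contain $\tilde O(L_0m^2/E^2)$ pairs $(U,V)$ in total. We list these pairs and regroup them in two ways.

- **Pairs with an occupied block.** Assign each such pair to an occupied block in it. The pairs assigned to one block form a group in which one of the two sets is that single block. Its loose points lie in the column or row of the block, so there are at most $2E$ of them. There are at most $m$ such groups. We apply Lemma 10 to them, with $E$ in place of $g$.
- **Pairs with no occupied block.** The two columns and two rows of $(U,V)$ also define an upper left and a lower right block. After reflection in the $y$-axis, these form a group of size two. Its loose points would be the points in the blocks $U$ and $V$, so it has none. We apply Lemma 10 to the reflected instance, again with $E$ in place of $g$.

Together these steps take $\tilde O(L_0m^2/E^\delta+mE^3)=\tilde O(m^2/g^\delta+m^{7/4})$ time.

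Finally, apply Lemma 7(iii) to all corners produced for the original instance, together with $\mathcal O$. Do the same for the reflected instance. Return the best of the boxes found and the box defining $\beta$. By Lemmas 9 and 10, this box is optimal.

The total time is $\tilde O(m^{2-\delta^2/(4+8\delta)})$, which is $O(m^{2-\eta})$ because $\delta<1$. ∎

Theorem 11 is a converse to the reduction in [7]: any truly subquadratic convolution algorithm yields one for the perimeter problem.

### 3.4 Can we do the same for area?

Identity (1) and Lemma 8 do not involve the objective function. The proof depends on the perimeter in two places. Lemma 7(ii) needs the objective to be a sum of one term for each corner, and so does the replacement of corners in Lemma 10. The area $(u_x+v_x)(u_y+v_y)$ is not of this form, and we have not found a substitute for either step.

## 4 Maximizing the number of points for a given area

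De Berg et al. observed that derandomizing their sample seems to need a fast construction of a small approximating subset. We avoid this construction. Once the instances have size $O(\kappa^*)$, rounding to a grid of quantiles is accurate enough. Write $\kappa^*=\kappa^*(P,\alpha)$.

**Lemma 12.** *Given a set $Q$ of $m$ points sorted by both coordinates, and an integer $G\ge1$, we can find in $O(m+G^3)$ time a box of area at most $\alpha$ that contains at least $\kappa^*(Q,\alpha)-4m/G$ points, along with its point count.*

*Proof.* Draw a vertical line through every $\lceil m/G\rceil$-th point in $x$-order, and likewise horizontal lines. Each open slab between or beyond these lines has fewer than $m/G$ points. If an optimal box misses all lines of one direction, the claimed bound is trivial. Otherwise, shrinking it to the grid loses fewer than $4m/G$ points.

After $O(m+G^2)$ preprocessing, prefix sums count the points of any grid box in constant time. For each pair of horizontal lines, a scan with two pointers finds the best grid box of area at most $\alpha$ in $O(G)$ time. ∎

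**Lemma 13.** *In $O(n\log n)$ time we can compute an integer $K$ with $\kappa^*<K\le4\kappa^*$.*

*Proof.* Halve $P$ recursively by horizontal lines, down to single points. Start with $K=2$ and visit the internal nodes in any order.

At a node with point set $P'$ and line $\ell$, run the following test. Compute the subsets of Lemma 1, and apply Lemma 12 to each, with a constant $G$ large enough to make the error at most $K/2$. The test succeeds if it finds a box with at least $K/2$ points. In that case, double $K$ and repeat the test at the same node. The invariant $K\le4\kappa^*$ is preserved.

Suppose that a box of area at most $\alpha$ meets $\ell$ and contains $K$ points of $P'$. By Lemma 1, the points of a smallest such box lie in one subset, so the test succeeds. Every box with at least two points meets the line of some node that holds all its points. Since every node ends with a failed test, the final value satisfies $\kappa^*<K$.

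A test takes $O(|P'|)$ time. There is one failure per node, and there are $O(\log n)$ successes in all. ∎

**Theorem 14.** *Given $P$, $\alpha>0$ and $0<\varepsilon\le1/2$, we can deterministically find a box of area at most $\alpha$ that contains at least $(1-\varepsilon)\kappa^*$ points in time*
$$O\!\left(\min\left\{1+\frac1{\varepsilon^3\kappa^*},\ \frac{\log(1/\varepsilon)}{\varepsilon^{3/2}}\right\}n\log n\right).$$

*Proof.* Assume $\kappa^*\ge2$, since otherwise any single point will do. Compute $K$ by Lemma 13, and apply Corollary 2 with parameter $\min(K,n)$. A box attaining $\mathrm{area}^*(P,\kappa^*)$ has area at most $\alpha$, and its points lie in one subset.

Apply Lemma 12 to every subset, with $G=\Theta(1/\varepsilon)$ chosen so that the error is at most $\varepsilon K/4\le\varepsilon\kappa^*$. Return the best box. This takes $O(n\log n+\varepsilon^{-3}(n/K)\log n)$ time, which is the first bound.

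The first bound implies the second unless $K\le\varepsilon^{-3/2}/\log(1/\varepsilon)$. In that case we solve each subset exactly instead, by binary search on $k$ with the $O(K^2\log K)$-time algorithm of [7]. This takes $O(K\log^2K\cdot n\log n)$ time, which is within both bounds. ∎

For $\varepsilon<1/2$, the dependence on $n$ is optimal in the algebraic computation tree model. On the points $(t_i,t_i)$ with $\alpha=1$, the returned box contains two or more points exactly when two of the $t_i$ differ by at most $1$. Deciding this requires $\Omega(n\log n)$ time [4].

## 5 Conclusions

The smallest-perimeter problem does not need quadratic time. For the smallest-area problem we have a polynomial saving when all $k'\le k$ are wanted, and a logarithmic saving for a single $k$. Three questions remain.

- Can $\mathrm{area}^*(P,k)$ be computed in $\tilde O(nk^{1-\gamma})$ time for some $\gamma>0$?
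- Does the bound of Theorem 4 hold for real coordinates? Sorting $X+Y$ in $O(n^2\sqrt{\log n})$ time would suffice.
- Can the exponent $\eta$ in Theorem 11 be made linear in $\delta$?
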